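\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\tF}{\tilde F}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\cL}{\mathcal L}
\begin{document}

\title{The doubly virtual pion transition form factor at large $N_c$:\\
rational approximants with proven errors, $(g-2)$ of the muon, and $\pi^0\to e^+e^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing reconstructions of the doubly virtual $\pi^0$ transition form factor estimate their truncation error by comparing orders or models. We derive a bound on that error. In the chiral and large-$N_c$ limits, assuming standard dispersion relations and Regge behavior, the part of the form factor that singly virtual data leave open is dominated, as a quadratic form, by a divided difference of the hadronic vacuum polarization. The inequality has no free constant and assumes nothing about the signs of the resonance couplings. It gives rational approximants that have no spurious poles and converge geometrically, with an error known in advance. It also gives the optimal two-sided bounds when the form factor is known along finitely many lines of fixed virtuality. Up to $4\GeV^2$, each added line divides the uniform error bound by $64$. We apply these results to the doubly virtual slope, to the pion-pole contribution to the muon $(g-2)$, and to $\pi^0\to e^+e^-$. Corrections in $1/N_c$ and in the quark masses are not bounded.
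\end{abstract}

\section{Introduction}

The coupling of a neutral pion to two photons is encoded in the transition form factor (TFF) $F(x,y)$, a symmetric function of the virtualities $x=Q_1^2$ and $y=Q_2^2$. We write $\tF=F/F(0,0)$ and
\begin{equation}\label{Taylor}
\tF(x,y)=1-b\,(x+y)+a\,xy+O(x^2,y^2),\qquad b=\frac{b_\pi}{m_\pi^2},\quad a=\frac{a_{1,1}}{m_\pi^4}.
\end{equation}

Experiments have mapped $F(x,0)$ over a wide range. Direct information with both photons off shell comes from the lattice \cite{GMN,Hagelstein}. What singly virtual measurements leave undetermined is the double difference
\begin{equation}\label{D}
D(x,y)=\tF(x,y)-\tF(x,0)-\tF(0,y)+1 .
\end{equation}

On the theory side, the anomaly fixes $F(0,0)=N_c/(12\pi^2F_\pi)$ \cite{ABJ}, and perturbative QCD applies when both virtualities are large \cite{LB,Shi}. The region in between controls the pion pole in hadronic light-by-light scattering (HLbL) and the decay $\pi^0\to e^+e^-$. Masjuan and Sanchez-Puertas proposed to cover it with Canterbury approximants \cite{MSP15}, and their dominant uncertainty was the range $b^2\le a\le2b^2$. The reference results today come from the next Canterbury approximant \cite{MSP17}, from dispersion relations \cite{HHKLS}, and from $z$-expansions fitted to lattice data \cite{GMN,Hagelstein}. The first two give $10^{11}a_\mu^{\pi^0}=63.6(2.7)$ and $63.0^{+2.7}_{-2.1}$ \cite{WP20}. In all three, the error made by truncating the doubly virtual representation is estimated by changing the order or the ansatz. To our knowledge, no bound on it is available.

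We supply such a bound in the chiral and large-$N_c$ limits, the setting in which Ref.~\cite{MSP15} motivates rational approximants. Our results are the following.
\begin{itemize}
\item The hadronic vacuum polarization (HVP) determines a kernel $K$ such that $K+D$ and $K-D$ are both positive semidefinite (Sec.~\ref{sec:ineq}).
\item Explicit rational approximants converge geometrically to $D$, with an error bound that depends only on the HVP (Sec.~\ref{sec:rat}).
\item The best bounds that the inequality allows, given the TFF on $N$ lines, have a closed form (Sec.~\ref{sec:opt}).
\item The slope $a$ and the truncation errors of the HLbL and $\pi^0\to e^+e^-$ integrals obey corresponding bounds (Sec.~\ref{sec:app}).
\end{itemize}

\subsection{Why the vacuum polarization?}

Pad\'e approximants provide two-sided bounds for Stieltjes functions, and the bivariate version of this property has been invoked for the TFF \cite{MSPee,MSP17}. The data disfavor it. Suppose that $\tF=\int d\sigma(u,v)/(1+ux+vy)$ with $\sigma\ge0$ supported on $u,v\geq0$. Then
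\[
\int d\sigma=1,\qquad \int(u+v)\,d\sigma=2b,\qquad \int\frac{d\sigma}{u+v}=\lim_{x\to\infty}x\tF(x,x)=\frac{8\pi^2F_\pi^2}{3},
\]
where the last value follows from the operator product expansion (OPE). The Cauchy--Schwarz inequality then requires $16\pi^2F_\pi^2b/3\ge1$. The left-hand side is $0.80(5)$ for the slope of Ref.~\cite{MSP15} and $0.77(2)$ for that of Ref.~\cite{HHKLS}. Positivity must therefore come from another source, and the HVP is one.

Bounding form factors by two-point functions is an old idea \cite{Okubo}. It has been applied to the $\omega\pi$ form factor \cite{ACK} and, at large $N_c$, to the pion vector form factor \cite{AKR}. Terazawa and West combined the HVP with the pion structure function to restrict the growth of the singly virtual TFF \cite{TW}. These are bounds on functions of one variable.

With two variables one has to control the whole matrix of $\omega_n\rho_k\pi$ couplings. The Adler--Weisberger sum rule does this. Its use in $\pi\rho$ scattering goes back to Gilman and Harari \cite{GH}, and its matrix form is due to Weinberg \cite{Weinberg}. Beane applied it to two-point functions at large $N_c$ \cite{Beane}. The new step here is to read it as an operator-norm bound on the double spectral function of the TFF.

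\section{The transition form factor from the vacuum polarization}

\subsection{Framework}

We take massless $u$ and $d$ quarks and $N_c\to\infty$. The electromagnetic current is $V^3+\frac13V^0$, with $V^{3,0}_\mu=\frac12(\bar u\gamma_\mu u\mp\bar d\gamma_\mu d)$. The TFF couples one isoscalar and one isovector current, so
\[
F(x,y)=F_{sv}(x,y)+F_{sv}(y,x),
\]
where the first argument of $F_{sv}$ is the isoscalar virtuality. We make three assumptions, all customary in this limit.
\begin{itemize}
\item[(A)] \emph{Planar spectrum} \cite{largeN}. Mesons are stable and have isospin $0$ or $1$. Form factors have only poles, and amplitudes are given by trees. The vector mesons $\rho_n$ and $\omega_n$ have a common mass $m_n\ge m\equiv m_\rho$ and a common decay constant,
\[
\langle0|V^3_\mu|\rho_n^0\rangle=\langle0|V^0_\mu|\omega_n\rangle=f_nm_ne_\mu .
\]
The HVP grows logarithmically, so $\sum_nf_n^2/m_n^4<\infty$.
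\item[(B)] \emph{Dispersion relations.} $F_{sv}(x,y)$ obeys a once-subtracted dispersion relation in $x$ at fixed $y$. So does each $\omega_n\pi$ form factor $G_n(y)$. Perturbative QCD predicts more than this, since it makes these functions decrease.
\item[(C)] \emph{Regge behavior.} The isospin-odd forward amplitudes $\pi\rho_k\to\pi\rho_l$ grow more slowly than $s$. This holds if the $\rho$ trajectory has intercept below one.
\end{itemize}

We use (C) through Weinberg's theorem \cite{Weinberg}, which we now state. Let $\alpha,\beta$ be mesons of equal helicity moving along the $z$ axis with momenta $p,p'$. Let $\ell$ be a null vector in the $tz$ plane, and choose $\ell\cdot p=\ell\cdot p'$. With $A^a_\mu=\bar q\gamma_\mu\gamma_5\frac{\tau^a}2q$, define Hermitian isovector matrices $X^a$ by
\begin{equation}\label{X}
\langle\beta|\ell\cdot A^a|\alpha\rangle_{\text{no pion pole}}=2\,\ell\cdot p\;X^a_{\beta\alpha}.
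\end{equation}
The soft-pion theorem, tree-level saturation and (C) then imply
\begin{equation}\label{AW}
[X^a,X^b]=i\epsilon^{abc}T^c
\end{equation}
between the $\rho_k$ states. Here $T^c$ is the isospin, and the intermediate sum runs over all mesons with the given helicity.

Throughout, $x,y>-m^2$. The subtracted isovector HVP is
\begin{equation}
\bar\Pi(x)=\sum_n\frac{f_n^2}{m_n^2}\,u_x(m_n^2),\qquad u_x(s)=\frac{x}{s+x},
\end{equation}
and it behaves as $\frac{N_c}{24\pi^2}\ln x$ at large $x$. Define the positive measure
\[
d\mu(s)=\frac{16\pi^2}{N_c}\sum_n\frac{f_n^2}{m_n^2}\,\delta(s-m_n^2)\,ds,
\]
and let $\langle\cdot,\cdot\rangle$ be the scalar product of the real space $L^2(\mu)$. The identity $xu_y-yu_x=(x-y)u_xu_y$ gives
\begin{equation}\label{K}
K(x,y)\equiv\langle u_x,u_y\rangle=\frac{16\pi^2}{N_c}\,\frac{x\,\bar\Pi(y)-y\,\bar\Pi(x)}{x-y}.
\end{equation}
Thus $K$ at space-like points requires only the space-like HVP. We abbreviate $\kappa(x)=K(x,x)^{1/2}$.

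\subsection{The inequality}\label{sec:ineq}

\paragraph{Result 1.} \emph{Under (A)--(C) there is a real symmetric operator $S$ on $L^2(\mu)$ such that}
\begin{equation}\label{rep}
D(x,y)=\langle u_x,Su_y\rangle,\qquad\|S\|\le1 .
\end{equation}
\emph{In particular, for any points $x_i$ and any real numbers $c_i$,}
\begin{equation}\label{main}
\Big|\sum_{i,j}c_ic_j\,D(x_i,x_j)\Big|\le\sum_{i,j}c_ic_j\,K(x_i,x_j).
\end{equation}

The derivation has three steps. Let $g_{nk}\,\epsilon_{\mu\nu\rho\sigma}e'^{*\mu}e^\nu p^\rho p'^\sigma$ be the amplitude for $\rho_k^0(p,e)\to\omega_n(p',e')\,\pi^0$, up to a common phase.

\emph{Step 1: the couplings are elements of $X$.} Since $\rho_n$ and $\omega_n$ are degenerate, we need a Goldberger--Treiman relation that also holds for equal masses. Put $P=p+p'$ and $q=p-p'$, and write
\[
\epsilon_\mu(a,b,c)=\epsilon_{\mu\nu\rho\sigma}a^\nu b^\rho c^\sigma,\qquad E(v)=\epsilon_{\mu\nu\rho\sigma}e'^{*\mu}e^\nu P^\rho v^\sigma .
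\]
Covariance and parity give
\begin{align*}
\langle\omega_n|A^3_\mu|\rho^0_k\rangle={}&A_1\,\epsilon_\mu(e'^*,e,P)+A_2\,\epsilon_\mu(e'^*,e,q)+A_3\,(q\cdot e)\,\epsilon_\mu(e'^*,P,q)\\
&+A_4\,(q\cdot e'^*)\,\epsilon_\mu(e,P,q)+(A_5P_\mu+A_6q_\mu)\,E(q).
\end{align*}
The list is redundant, which does no harm. The $A_i(q^2)$ can be taken regular at $q^2=0$, except for the pion pole in $A_6$. Because $E(q)=-2\epsilon_{\mu\nu\rho\sigma}e'^{*\mu}e^\nu p^\rho p'^\sigma$, this pole is $\eta F_\pi g_{nk}/(2q^2)$, with a phase $\eta$ independent of $n$ and $k$. Current conservation reads $-A_1+(P\cdot q)A_5+q^2A_6=0$. Hence
\[
A_1-(P\cdot q)A_5=\tfrac12\eta F_\pi g_{nk}\qquad\text{at }q^2=0 .
\]

Now take the kinematics of Eq.~\eqref{X} with helicity $+1$. Then $q$ is proportional to $\ell$, and $q\cdot e=q\cdot e'^*=0$. Contraction with $\ell^\mu$ removes $A_2$, $A_3$, $A_4$ and the regular part of $A_6$. Since $(\ell\cdot P)E(q)=(q\cdot P)E(\ell)$, what remains is $-[A_1-(P\cdot q)A_5]E(\ell)$. Finally, $E(\ell)$ equals $2\,\ell\cdot p$ times a fixed phase. Up to a common phase, therefore,
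\begin{equation}\label{GT}
\langle\omega_n|X^3|\rho_k^0\rangle=\tfrac12F_\pi\,g_{nk}.
\end{equation}

\emph{Step 2: the norm of the coupling matrix.} Let $\psi=\sum_k\psi_k|\rho_k^+\rangle$ be a finite combination of states with helicity $+1$, and put $X^\pm=X^1\pm iX^2$. Equation~\eqref{AW} gives $[X^+,X^-]=2T^3$, so
\[
\|X^-\psi\|^2-\|X^+\psi\|^2=2\|\psi\|^2 .
\]
The vector $X^+\psi$ would have $T^3=2$, so it vanishes by (A). We obtain a lower bound on $\|X^-\psi\|^2$ by keeping only the $\omega_n$ components. Isospin symmetry gives $\langle\omega_n|X^-|\rho_k^+\rangle=-\sqrt2\,\langle\omega_n|X^3|\rho_k^0\rangle$. With Eq.~\eqref{GT},
\begin{equation}\label{gnorm}
\sum_n\Big|\sum_kg_{nk}\psi_k\Big|^2\le\frac4{F_\pi^2}\sum_k|\psi_k|^2 .
\end{equation}
Thus $g$ extends to a bounded operator on $\ell^2$, of norm at most $2/F_\pi$.

\emph{Step 3: the double difference.} The pole of $F_{sv}$ at $x=-m_n^2$ is $\frac13f_nm_nG_n(y)/(m_n^2+x)$. The pole of $G_n$ at $y=-m_k^2$ is $f_km_kg_{nk}/(m_k^2+y)$. We choose $f_n>0$ and drop states with $f_n=0$. The $g_{nk}$ are then real, being double residues of a real function. By (B),
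\begin{align*}
F_{sv}(x,y)-F_{sv}(0,y)&=-\frac13\sum_n\frac{f_n}{m_n}\,u_x(m_n^2)\,G_n(y),\\
G_n(y)-G_n(0)&=-\sum_kg_{nk}\,\frac{f_k}{m_k}\,u_y(m_k^2).
\end{align*}
Subtract from the first relation its value at $y=0$ and insert the second. This yields
\[
F_{sv}(x,y)-F_{sv}(0,y)-F_{sv}(x,0)+F_{sv}(0,0)=\frac13\sum_n\frac{f_n}{m_n}u_x(m_n^2)\sum_kg_{nk}\frac{f_k}{m_k}u_y(m_k^2).
\]
The sequences $(f_n/m_n)\,u_x(m_n^2)$ are square summable. By Eq.~\eqref{gnorm}, the iterated sum is therefore the bilinear form of the bounded operator $g$.

We add the term with $x\leftrightarrow y$ and divide by $F(0,0)=N_c/(12\pi^2F_\pi)$. The result is Eq.~\eqref{rep} with
\[
S=\tfrac14F_\pi\,(g+g^{T}),
\]
whose norm is at most one. Applying Eq.~\eqref{rep} to the vector $\sum_ic_iu_{x_i}$ gives Eq.~\eqref{main}. \hfill$\square$

\medskip
The constituent quark loop gives an independent check of the constant in Eq.~\eqref{K}. For quark mass $m_Q$, a massless pion and $v=(1-4m_Q^2/s)^{1/2}$, one has
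\[
\tF(x,y)=\int_{4m_Q^2}^\infty ds\,\frac{4m_Q^2\,\mathrm{artanh}\,v}{(s+x)(s+y)},\qquad d\mu=\frac{v(3-v^2)}{3}\,\frac{ds}{s}.
\]
Here $S$ is multiplication by $3(1-v^2)\,\mathrm{artanh}\,v/[v(3-v^2)]$. This function lies between $0$ and $1$, because
\[
(1-v^2)\,\mathrm{artanh}\,v=v-\sum_{k\ge1}\frac{2v^{2k+1}}{4k^2-1}\le v-\frac{v^3}{3}.
\]
It tends to $1$ at threshold, so $D(x,x)/K(x,x)\to1$ as $x\to-4m_Q^2$. The model obeys Eq.~\eqref{main} and would violate it with any smaller constant. For comparison, the phenomenological value $g_{\omega\rho\pi}\approx16\GeV^{-1}$ \cite{Lublinsky} corresponds to $S_{11}\approx0.7$.

For any parameterization that is linear in its coefficients, such as the $z$-expansion, Eq.~\eqref{main} is a convex constraint on those coefficients. It can play the role that the unitarity bound plays in semileptonic decays \cite{Okubo}.

\subsection{Rational approximants}\label{sec:rat}

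Choose distinct nodes $x_1,\dots,x_N>0$ and real coefficient functions $c_j(x)$. Define
\[
\cL f(x)=f(0)+\sum_jc_j(x)\,[f(x_j)-f(0)],\qquad r_x=u_x-\sum_jc_j(x)\,u_{x_j},\qquad d(x)=\|r_x\| .
\]
By Eq.~\eqref{K}, $d(x)$ is computable from the HVP alone. We form two approximants:
\begin{align}
\tF_N^{\rm line}(x,y)&=(\cL_x+\cL_y-\cL_x\cL_y)\,\tF(x,y),\\
\tF_N^{\rm grid}(x,y)&=\tF(x,0)+\tF(0,y)-1+\sum_{i,j}c_i(x)\,c_j(y)\,D(x_i,x_j).
\end{align}
The first is a blending interpolant in the sense of Gordon \cite{Gordon}. Besides the singly virtual TFF, it uses the $N$ lines $\tF(x_j,\cdot)$. The second uses only $N(N+1)/2$ doubly virtual numbers.

To obtain rational coefficients, put $\xi=\sqrt{m^2+x}$ and $\xi_j=\sqrt{m^2+x_j}$, and set
\begin{equation}\label{cj}
\begin{gathered}
B(x)=\prod_j\frac{\xi_j-\xi}{\xi_j+\xi},\qquad
\mathcal Q(x)=\frac12\Big[\prod_j(\xi_j-\xi)^2+\prod_j(\xi_j+\xi)^2\Big],\\
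c_j(x)=\frac{x}{x_j}\,\frac{\mathcal Q(x_j)}{\mathcal Q(x)}\prod_{k\ne j}\frac{x_k-x}{x_k-x_j}.
\end{gathered}
\end{equation}
Being even in $\xi$, $\mathcal Q$ is a polynomial of degree $N$ in $x$. With this choice $\cL f$ is the $[N/N]$ Pad\'e-type interpolant at $0,x_1,\dots,x_N$ with denominator $\mathcal Q$.

\paragraph{Result 2.} \emph{For any choice of the $c_j$,}
\begin{align}
|\tF-\tF_N^{\rm line}|&\le d(x)\,d(y),\label{line}\\
|\tF-\tF_N^{\rm grid}|&\le d(x)\kappa(y)+\kappa(x)d(y)+d(x)d(y).\label{grid}
\end{align}
\emph{The coefficients \eqref{cj} have poles only at real $x\le-m^2$, and for them}
\begin{equation}\label{rate}
d(x)\le2\,|B(x)|\,\kappa(x).
\end{equation}

For the proof, note that $1-\cL$ annihilates constants. Hence
\[
\tF-\tF_N^{\rm line}=(1-\cL_x)(1-\cL_y)D=\langle r_x,Sr_y\rangle .
\]
In the same way,
\[
\tF-\tF^{\rm grid}_N=\langle r_x,Su_y\rangle+\langle u_x,Sr_y\rangle-\langle r_x,Sr_y\rangle .
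\]
Both bounds follow from $\|S\|\le1$.

For the rate we use the Chebyshev--Markov fraction
\[
M(x)=\frac12\Big(B+\frac1B\Big)=\frac{\mathcal Q(x)}{\prod_j(x_j-x)} .
\]
The condition $|B|=1$ holds exactly when $\xi$ is imaginary, that is, when $x\le-m^2$. So $|M|\le1$ on this half-line. The zeros of $\mathcal Q$ satisfy $B^2=-1$, so they lie on it too.

For $x$ different from the nodes, consider $u_x(s)M(-s)/M(x)$ as a rational function of $s$. It vanishes at infinity, and its only poles are simple ones at $s=-x$ and $s=-x_j$. The residues are $x$ and $-x_jc_j(x)$, with $c_j$ given by Eq.~\eqref{cj}. It therefore equals $r_x(s)$. On the support of $\mu$ we conclude that
\[
|r_x|\le\frac{|u_x|}{|M(x)|}\le2|B(x)|\,|u_x| ,
\]
which gives Eq.~\eqref{rate}. At the nodes $r_x=0$. \hfill$\square$

\medskip
Each factor of $B$ is smaller than one in modulus, so both approximants converge geometrically whenever the nodes stay bounded. Two choices of nodes are of special interest.

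\emph{Taylor data.} Let all nodes tend to zero. Then $\tF_N^{\rm grid}$ is built from the coefficients of $x^iy^j$ with $1\le i,j\le N$, the kind of input used by Canterbury approximants. The bounds hold with $|B|=|(\xi-m)/(\xi+m)|^N$.

\emph{Uniform accuracy on $0\le x,y\le\Lambda$.} Put
\[
z=\frac{\xi-\xi_*}{\xi+\xi_*},\qquad\xi_*=[m^2(m^2+\Lambda)]^{1/4},\qquad z_0=z(\Lambda)=-z(0).
\]
Then $B=\prod_j(z_j-z)/(1-zz_j)$. We choose the Chebyshev nodes $z_j=z_0\cos\frac{(2j-1)\pi}{2N}$. For $|z|\le z_0$ the numerator is at most $2(z_0/2)^N$ in modulus. Pairing $z_j$ with $-z_j$ shows that the denominator is at least $(1-z_0^4)^{N/2}$. Therefore
\begin{equation}\label{uniform}
d(x)\,d(y)\le16\,\tau^N\kappa(x)\,\kappa(y),\qquad\tau=\frac{z_0^2}{4(1-z_0^4)} .
\end{equation}
For $m^2=0.6\GeV^2$ and $\Lambda=4\GeV^2$ one finds $z_0=0.2492$ and $\tau<1/64$. The grid error decreases as $\tau^{N/2}$.

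\subsection{Optimal bounds}\label{sec:opt}

Result 2 is linear in the data, so their uncertainties propagate directly through the $c_j$. A nonlinear construction gives the best possible bounds. It is Krein's description of self-adjoint contractive extensions \cite{Krein}, written for the kernels $K_\pm=K\pm D$.

From the HVP and the lines, form
\begin{equation}
\Sigma_\pm(x,y)=\sum_{i,j}K_\pm(x,x_i)\,(H_\pm^{-1})_{ij}\,K_\pm(x_j,y),\qquad(H_\pm)_{ij}=K_\pm(x_i,x_j),
\end{equation}
using the pseudoinverse if $H_\pm$ is singular. Then set
\[
D_N=\tfrac12(\Sigma_+-\Sigma_-),\qquad R=K-\tfrac12(\Sigma_++\Sigma_-),\qquad\varepsilon(x)^2=R(x,x).
\]

\paragraph{Result 3.} \emph{For every choice of the $c_j$ one has $\varepsilon(x)\le d(x)$, and}
\begin{equation}\label{opt}
|D(x,y)-D_N(x,y)|\le\varepsilon(x)\,\varepsilon(y).
\end{equation}
\emph{Every value in this interval is taken by some symmetric function that obeys Eq.~\eqref{main} and has the same lines. On the diagonal, Eq.~\eqref{opt} becomes}
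\begin{equation}\label{diag}
\Sigma_+(x,x)-K(x,x)\le D(x,x)\le K(x,x)-\Sigma_-(x,x).
\end{equation}
\emph{These intervals are nested as nodes are added, and each endpoint is reached for all $x$ by a single such function.}

To prove this, observe that $K_\pm$ is the Gram kernel of the vectors $(1\pm S)^{1/2}u_x$. The kernel $\Sigma_\pm$ is the Gram kernel of their projections onto the span of the vectors at the nodes. It follows that $R_\pm=K_\pm-\Sigma_\pm$ is positive semidefinite, that it vanishes when one argument is a node, and that
\[
R_\pm(x,x)=\min_{c}\,\langle r_x,(1\pm S)\,r_x\rangle .
\]
Moreover, $R=\frac12(R_++R_-)$ and $D-D_N=\frac12(R_+-R_-)$. Evaluating both quadratic forms at the same $c$ gives $\varepsilon\le d$. Two uses of the Cauchy--Schwarz inequality give
\[
|D-D_N|\le\tfrac12\sum_\pm\sqrt{R_\pm(x,x)\,R_\pm(y,y)}\le\varepsilon(x)\,\varepsilon(y).
\]
Adding a node enlarges both spans, so $\Sigma_\pm(x,x)$ cannot decrease.

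For optimality, write $R(x,y)=\langle h_x,h_y\rangle$ as a Gram kernel. For any symmetric contraction $W$, put $D'=D_N+\langle h_x,Wh_y\rangle$. Since $h_0=h_{x_j}=0$, the function $D'$ vanishes on the axes and has the same lines as $D$. It obeys Eq.~\eqref{main}, because
\[
K\pm D'=\Sigma_\pm+\langle h_x,(1\pm W)\,h_y\rangle .
\]
Take $W=\lambda U$ with $-1\le\lambda\le1$, where $U$ is a reflection that maps the direction of $h_y$ to that of $h_x$. This fills the interval \eqref{opt}. The choices $W=\pm1$ reach the endpoints of Eq.~\eqref{diag} for all $x$. \hfill$\square$

\section{Applications}\label{sec:app}

The inequalities in this section are exact consequences of (A)--(C). To show their size we insert physical masses and couplings, so the resulting numbers are leading-order estimates. For the HVP we use one resonance and a perturbative continuum:
\begin{equation}\label{model}
\frac{16\pi^2}{N_c}\,\bar\Pi(x)=Z\,\frac{x}{m^2+x}+\frac23\ln\Big(1+\frac{x}{s_c}\Big),
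\end{equation}
with $m^2=0.6\GeV^2$, $s_c=1.5\GeV^2$ and $Z=2.15$. This $Z$ follows from $\Gamma(\rho\to e^+e^-)=4\pi\alpha^2f_\rho^2/(3m)=7.04$~keV \cite{PDG}. The $\omega$ would give a smaller $Z$ and tighter bounds. We take $\Lambda=4\GeV^2$ throughout.

Table~\ref{tab} lists the smallest $d(x)^2$ for several sets of lines. It is obtained by projecting $u_x$ orthogonally onto the $u_{x_j}$, and it needs no TFF input. Two lines already fix $\tF$ to about $10^{-4}$ at the points shown.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\hline
Lines (GeV$^2$) & $x=0.25$ & $0.5$ & $1$ & $2$ & $4$\\
\hline
none & $0.19$ & $0.47$ & $0.91$ & $1.46$ & $2.01$\\
$4$ & $0.013$ & $0.024$ & $0.027$ & $0.013$ & $0$\\
$1$ & $0.0016$ & $0.0015$ & $0$ & $0.0090$ & $0.060$\\
$1$ and $4$ & $1.3\times10^{-4}$ & $0.9\times10^{-4}$ & $0$ & $1.1\times10^{-4}$ & $0$\\
\hline
\end{tabular}
\caption{The bound $d(x)^2$ on the truncation error of $\tF(x,x)$, from Eqs.~\eqref{K} and \eqref{model}, with $x$ in GeV$^2$. Off the diagonal the bound is the geometric mean of two entries in a row.}\label{tab}
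\end{table}

\subsection{The doubly virtual slope}

Define $K_{00}=\partial_x\partial_yK(0,0)$, $K_{0\Lambda}=\partial_xK(0,\Lambda)$ and $K_{\Lambda\Lambda}=K(\Lambda,\Lambda)$, and likewise for $D$. Then
\[
D_{00}=a,\qquad D_{0\Lambda}=b+\partial_x\tF(0,\Lambda).
\]
Result 1 alone gives $|a|\le K_{00}=\int d\mu/s^2$, which is a moment of the HVP. Next take the single node $\Lambda$ in Eq.~\eqref{diag}, divide by $x^2$ and let $x\to0$:
\begin{equation}\label{slope}
\frac{(K_{0\Lambda}+D_{0\Lambda})^2}{K_{\Lambda\Lambda}+D_{\Lambda\Lambda}}-K_{00}\;\le\;a\;\le\;K_{00}-\frac{(K_{0\Lambda}-D_{0\Lambda})^2}{K_{\Lambda\Lambda}-D_{\Lambda\Lambda}} .
\end{equation}

The unmeasured quantity $D_{0\Lambda}$ can be eliminated. The two inequalities state that
\[
|K_{0\Lambda}\pm D_{0\Lambda}|\le\sqrt{(K_{00}\pm a)(K_{\Lambda\Lambda}\pm D_{\Lambda\Lambda})}.
\]
Introduce angles in $[0,\pi]$ by $a=K_{00}\cos\phi_0$, $D_{\Lambda\Lambda}=K_{\Lambda\Lambda}\cos\phi$ and $K_{0\Lambda}=\sqrt{K_{00}K_{\Lambda\Lambda}}\cos\theta$. Adding the two inequalities gives $\cos\theta\le\cos\frac12(\phi-\phi_0)$. Hence, for $\phi\ge2\theta$,
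\begin{equation}\label{onepoint}
a\le K_{00}\cos(\phi-2\theta).
\end{equation}
The only doubly virtual input here is $\tF(\Lambda,\Lambda)$, which the OPE provides.

Equation~\eqref{model} gives
\[
K_{00}=6.120\GeV^{-4},\qquad K_{0\Lambda}=3.344\GeV^{-2},\qquad K_{\Lambda\Lambda}=2.007 .
\]
Near $4\GeV^2$ the data give $xF(x,0)\simeq0.15(1)\GeV$ \cite{data}, so $\tF(\Lambda,0)=0.137(9)$. With $F_\pi=92.2$~MeV, $\alpha_s=0.30$ and $\delta^2=0.2\GeV^2$, the OPE \cite{OPE} gives
\[
\tF(\Lambda,\Lambda)=\frac{8\pi^2F_\pi^2}{3\Lambda}\Big(1-\frac{\alpha_s}{\pi}-\frac{8\delta^2}{9\Lambda}\Big)=0.048,
\]
to which we assign a $10\%$ error. Then $D_{\Lambda\Lambda}=0.774(19)$, $\phi=67.3^\circ$ and $2\theta=34.9^\circ$. Using $b=1.78(12)\GeV^{-2}$ \cite{MSP15}, we obtain at the central values
\begin{equation}\label{num1}
a\le5.2\GeV^{-4}=1.6\,b^2 .
\end{equation}

A two-sided estimate follows from one further assumption, which we do not prove. Suppose that at $y=\Lambda$ the TFF initially decreases with $x$, and that its relative decrease is no faster than at $y=0$. This means $-b\,\tF(0,\Lambda)\le\partial_x\tF(0,\Lambda)\le0$, or $1.536\le D_{0\Lambda}\le1.78$ in GeV$^{-2}$. Equation~\eqref{slope} then gives
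\begin{equation}\label{num2}
2.4\GeV^{-4}\le a\le4.1\GeV^{-4},\qquad0.77\le a/b^2\le1.31 .
\end{equation}
Varying $b$ within its error widens the last interval to $[0.76,1.39]$.

Both estimates lie below $a=2b^2$. This is the value that the lowest Canterbury approximant needs in order to fall off as the OPE requires, and it sets the upper end of the HLbL range in Ref.~\cite{MSP15}. As a test of sensitivity, a $30\%$ increase of $K$ would raise Eq.~\eqref{num1} to $2.0\,b^2$. Equation~\eqref{num2} is more stable: doubling $K$ only widens it to $0.6\le a/b^2\le1.5$. We stress that $a$ is the true Taylor coefficient. Inserting it into the lowest approximant would spoil that approximant's behavior at high energies.

\subsection{The pion pole in the muon $(g-2)$}

With the known weights $w_{1,2}(Q_1,Q_2,t)$ and $Q_3^2=Q_1^2+Q_2^2+2tQ_1Q_2$, the pion-pole contribution is \cite{JN,MSP17}
\[
a_\mu^{\pi^0}=\Big(\frac\alpha\pi\Big)^3\int dQ_1\,dQ_2\,dt\,\Big[w_1F(Q_1^2,Q_3^2)F(Q_2^2,0)+w_2F(Q_1^2,Q_2^2)F(Q_3^2,0)\Big].
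\]
Once the singly virtual TFF is given, this expression is affine in $D$. Replacing $D$ by $D_N$ in an integration region $\Omega$ therefore changes it by at most
\begin{multline}\label{amu}
|\Delta a_\mu^{\pi^0}|\le\Big(\frac\alpha\pi\Big)^3F(0,0)\int_\Omega dQ_1\,dQ_2\,dt\,\Big[\,|w_1F(Q_2^2,0)|\,\varepsilon(Q_1^2)\,\varepsilon(Q_3^2)\\
+|w_2F(Q_3^2,0)|\,\varepsilon(Q_1^2)\,\varepsilon(Q_2^2)\Big].
\end{multline}
The same holds for $\tF_N^{\rm line}$, with $d$ in place of $\varepsilon$.

In the region where all virtualities are below $\Lambda$, Eq.~\eqref{uniform} gives $\varepsilon(x)\varepsilon(y)\le16K_{\Lambda\Lambda}\tau^N$. The bound \eqref{amu} thus decreases at least as $64^{-N}$. For $N=3$ the error of $\tF$ is at most $1.3\times10^{-4}$ everywhere on the square, which is less than $0.3\%$ of $\tF(\Lambda,\Lambda)$. The ultraviolet tail requires short-distance input, as it does in every other approach.

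\subsection{The decay $\pi^0\to e^+e^-$}

To leading order in $m_e^2/m_\pi^2$ and $m_\pi^2/m^2$, the TFF enters the reduced amplitude $\mathcal A$ only through the real term \cite{DI}
\[
-\frac32\Big[\int_0^\Lambda\frac{dx}{x}\,\big(\tF(x,x)-1\big)+\int_\Lambda^\infty\frac{dx}x\,\tF(x,x)\Big].
\]
The second integral is given by the OPE. The weight in the first has a fixed sign. Integrating Eq.~\eqref{diag} therefore gives nested upper and lower bounds on $\mathrm{Re}\,\mathcal A$. They are optimal in the sense of Result 3, because the endpoints are reached for all $x$ at once. For Chebyshev nodes their half-width is
\begin{equation}
\frac32\int_0^\Lambda\frac{dx}{x}\,\varepsilon(x)^2\le24\,\tau^N\int d\mu(s)\Big[\ln\Big(1+\frac\Lambda s\Big)-\frac{\Lambda}{s+\Lambda}\Big].
\end{equation}

With Eq.~\eqref{model}, the last integral is $2.51+0.32=2.83$. For $N=2$ the half-width is then below $0.017$. Since $\mathcal A\simeq10.1-17.5\,i$, the truncation error of the branching ratio is below $0.1\%$. The total error of the dispersive prediction $6.25(3)\times10^{-8}$ \cite{HHKL} is $0.5\%$.

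\section{Conclusions and Outlook}

In the chiral and large-$N_c$ limits, the Adler--Weisberger sum rule makes the doubly virtual part of the pion TFF a contraction on the space defined by the vector spectral function. Under assumptions (A)--(C), the vacuum polarization then bounds the truncation error of a rational reconstruction before any TFF data are used. The error decreases geometrically with the order, and for data on lines the optimal bounds are explicit. This replaces the estimated systematic error of the Canterbury method by a proven one. It also turns the assumed range of the doubly virtual slope into an inequality.

The result has clear limits. At finite $N_c$ the threshold moves down to $4m_\pi^2$, and isospin-two states enter the sum rule with the opposite sign. We have not bounded these effects or those of the quark masses, and we make no claim for the physical $\eta$ and $\eta'$. Uncertainties of the input data must be added to the truncation errors given here, and we have not produced a new central value for $a_\mu^{\pi^0}$ or for the branching ratio.

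The natural next step is on the lattice, where $D$ and $K$ can be computed on the same ensembles. The largest generalized eigenvalue of the matrices $\pm D(x_i,x_j)$ with respect to $K(x_i,x_j)$ would show directly how well Eq.~\eqref{main} holds for three colors.

\end{document}
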